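\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Compactness of Hamiltonian stationary Lagrangians]
{A short proof of compactness for Hamiltonian stationary Lagrangian
submanifolds with bounded total extrinsic curvature and volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen and Warren that closed connected
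Hamiltonian stationary Lagrangian submanifolds of $\C^n$, with bounded volume
and total extrinsic curvature, subconverge either to a point or, smoothly off a
finite set, to a varifold that is Hamiltonian stationary in all of $\C^n$. The
only elliptic theory used is the interior Schauder estimate for linear second
order equations. No monotonicity formula or removable singularity theorem is
needed.
\end{abstract}

\maketitle

\section{Introduction}

A bound on a scale invariant curvature integral often makes a family of
critical points of volume compact up to finitely many singular points. The
model is the work of Choi and Schoen \cite{CS} on minimal surfaces: where the
integral is small the curvature is bounded pointwise, and the integral can
concentrate at only finitely many places.

A Lagrangian submanifold of $\C^n$ is \emph{Hamiltonian stationary} \cite{Oh}
if the first variation of its volume vanishes on the fields $JDf$, where
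$f\in C_c^\infty(\C^n)$ and $J$ is the complex structure. On a gradient graph
$\{(x,Du(x))\}$, with induced metric $g=I+(D^2u)^2$, this condition reads
\begin{equation}\label{hs}
\Delta_g\theta=0,\qquad \theta=\operatorname{tr}\arctan D^2u .
\end{equation}
Chen and Warren \cite[Theorem 1.1]{CW} established the compactness theorem for
this fourth order problem. The purpose of this paper is to give a simpler proof
of their theorem, which we state with a few details added. Here $A$ is the
second fundamental form; the remaining terms are defined in Section \ref{s2}.

\begin{theorem}\label{main}
There is $\varepsilon_0=\varepsilon_0(n)>0$ with the following property. Let
$L_i=\iota_i(M_i)$ be closed connected immersed Hamiltonian stationary
Lagrangian submanifolds of $\C^n$ such that
\[
0\in L_i,\qquad \Vol(M_i)<C_1,\qquad \int_{M_i}|A_i|^n<C_2 .
\]
Then $L_i\subset B_{R_0}(0)$ with $R_0=4(C_1+C_2)/\varepsilon_0$. Along a
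subsequence, either $L_i$ converges to a point, or there are a set $S$ of at
most $C_2/\varepsilon_0$ points and a proper Lagrangian immersion
$\iota:M\to\C^n\setminus S$, with image $L$, for which the following hold.
\begin{enumerate}
\item The $L_i$ converge to the varifold of $\iota$ in $C^k$, for every $k$, on
compact subsets of $\C^n\setminus S$.
\item Regarded as a varifold $(\overline L,\mu_L)$ in $\C^n$, the limit has a
generalized mean curvature $\cH\in L^2(\mu_L)$, and
\[
\int_{\C^n}\langle JDf,\cH\rangle\,d\mu_L=0
\qquad\text{for all }f\in C_c^\infty(\C^n).
\]
\item The closure $\overline L$ is connected and is the Hausdorff limit of
$L_i$. Moreover, $\Vol(M_i)\to\Vol(M)$.
\end{enumerate}
\end{theorem}

In \cite{CW} the local estimates come from a Lewy--Yuan rotation, the
De Giorgi--Nash--Moser theorem and the regularity theory of concave fully
nonlinear equations. Stationarity across $S$ is then recovered from the
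monotonicity formula and an extension theorem. (That theorem also covers sets of
positive dimension, and we do not reprove it.) Chen and Ma \cite{CM2}
generalized Theorem \ref{main} to compact symplectic manifolds and proved the
convergence of volumes. Their estimates rest on the theory of fourth order
equations in double divergence form developed in \cite{BCW}. For surfaces, they
had earlier obtained bubble tree convergence \cite{CM1}.

Two observations let us do without these tools.

\begin{enumerate}
\item The second fundamental form of a gradient graph is $D^3u$. A curvature
bound therefore makes the metric Lipschitz from the outset. Equation \eqref{hs}
and the derivative of the formula for $\theta$ are then two \emph{linear}
equations with H\"older coefficients, and they give all the estimates.

\item If the varifold limit is taken in $\C^n$ before $S$ is removed, there is
nothing to extend, because the identity $\delta V(JDf)=0$ passes to the limit.
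It remains only to see that no mass sits on $S$, and one test field shows this.
\end{enumerate}
We also work with intrinsic balls and define $S$ by the atoms of a measure,
which removes the need for covering theorems.

The individual techniques are not new. Alternating between the two second order
equations is the bootstrap of \cite[Section 5]{CW0}, and the smoothness of
$C^{2,\alpha}$ solutions goes back to \cite[Proposition 4.6]{SW}. The choice of
a point of maximal weighted curvature comes from \cite{CS} and is used in
\cite{CW}, as is the ball count that bounds the diameter. Passing the first
variation to the limit is standard since Allard \cite{Al}; Ding \cite{Di} has
recently studied such limits for Lagrangian currents. Building a limit immersion
from systems of graphs is due to Langer \cite{La} and Breuning \cite{Br}; we do
the gluing with a limit of distance functions, in the manner of Gromov. None of
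the results of these papers is assumed. Apart from the first variation formula
and textbook real analysis, we use only the linear estimates stated in Section
\ref{s32}.

The paper is arranged as follows. Section \ref{s2} fixes the definitions and
derives \eqref{hs} for immersions. Section \ref{s3} contains the local estimates
and the diameter bound. Section \ref{s4} treats weak limits, and Section
\ref{s5} proves Theorem \ref{main}. Numbered references to \cite{CW} are to its
arXiv version.

\section{Hamiltonian stationary immersions}\label{s2}

A closed connected immersed submanifold $L=\iota(M)$ is given by a smooth
immersion $\iota$ of a compact connected $n$-manifold $M$ without boundary.
Integrals over $M$ and the distance $\dist$ on $M$ refer to the induced metric,
and $H$ is the mean curvature vector. We write $\cB_r(p)$, $B_r(z)$ and
$B^n_r(\xi)$ for open balls in $M$, $\C^n$ and $\R^n$. We put $B^n_r=B^n_r(0)$
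and let $\omega_n$ be the volume of $B^n_1$. Note that
$\iota(\cB_r(p))\subset B_r(\iota(p))$.

A \emph{varifold} $V$ is a Radon measure on the space of pairs $(z,P)$, with
$z\in\C^n$ and $P$ a real $n$-plane. Its projection to $\C^n$ is denoted by
$\mu_V$, and its first variation is
\[
\delta V(X)=\int \dv_PX(z)\,dV(z,P),\qquad X\in C^1_c(\C^n,\C^n).
\]
It has \emph{generalized mean curvature} $\cH\in L^1_{\rm loc}(\mu_V)$ if
$\delta V(X)=-\int\langle\cH,X\rangle\,d\mu_V$ for all $X$. It is
\emph{Hamiltonian stationary} if in addition $\delta V(JDf)=0$ for all
$f\in C_c^\infty(\C^n)$.

As in \cite{CW}, the varifold of an immersion is the push-forward of the volume
measure by $p\mapsto(\iota(p),d\iota(T_pM))$, so multiplicity is counted. The
immersion is called Hamiltonian stationary if this varifold is. For closed $M$,
the first variation formula says
\begin{equation}\label{fv}
\delta V(X)=-\int_M\langle H,X\circ\iota\rangle .
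\end{equation}
Convergence in Theorem \ref{main}(1) means convergence as local graphs, as in
\cite[Definitions 5.1 and 5.2]{CW}.

\begin{definition}\label{conv}
The $L_i$ converge to $V$ in $C^k$ on compact subsets of an open set $\Omega$ if
$\Omega$ is covered by balls $B$ of the following kind. For large $i$, the set
$\iota_i^{-1}(B)$ has a fixed number $m\ge0$ of components. The $j$th component
is embedded by $\iota_i$ as the part in $B$ of a graph over a fixed disc in a
fixed $n$-plane. These graphs converge in $C^k$, and over $B$ the varifold $V$
is the sum of the $m$ limit graphs.
\end{definition}

On a gradient graph $F(x)=x+\sqrt{-1}\,Du(x)$, the vectors $JF_k$ span the
normal space, where subscripts denote partial derivatives. Direct
differentiation, using $\theta=\arg\det(I+\sqrt{-1}\,D^2u)$, gives
\begin{equation}\label{id}
\langle A(\partial_j,\partial_l),JF_k\rangle=u_{jlk},
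\qquad g^{jl}u_{jlk}=\theta_k .
\end{equation}
Hence $H=J\nabla\theta$, as in \cite{HL}.

Ambient test functions cannot separate overlapping sheets, so \eqref{hs} needs
an argument for immersions. The next statement is part of
\cite[Proposition 2.5]{CW}. Its proof requires only one point at which the image
is embedded.

\begin{proposition}\label{harm}
On a closed Hamiltonian stationary Lagrangian immersion, \eqref{hs} holds on
every open piece that is a gradient graph.
\end{proposition}

\begin{proof}
The function $h=-\dv(JH)$ is defined on all of $M$ and equals $\Delta_g\theta$
on each such piece. By \eqref{fv} and the divergence theorem,
\[
\int_M(f\circ\iota)\,h=0\qquad\text{for all }f\in C_c^\infty(\C^n).
\]
Suppose $h\not\equiv0$. Among the points where $h\ne0$, choose $p_1$ so that the
fiber $\{p_1,\dots,p_m\}$ over $z=\iota(p_1)$ has as few elements as possible.
Take disjoint open neighborhoods $U_j$ of $p_j$ that are embedded by $\iota$,
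with $h$ of one strict sign on $U_1$.

Since $M$ is compact, all preimages of points near $z$ lie in $\bigcup_jU_j$. A
point of $\iota(U_1)$ near $z$ has at least $m$ preimages and at most one in
each $U_j$, so it belongs to every $\iota(U_j)$. These submanifolds have the
same dimension, and so they coincide near $z$. For $f\ge0$ supported near $z$
with $f(z)>0$, we obtain
$\int_M(f\circ\iota)h=m\int_{U_1}(f\circ\iota)h\neq0$, a contradiction.
\end{proof}

\section{Curvature and higher order estimates}\label{s3}

In this section $\iota:M\to\C^n$ is a closed connected Hamiltonian stationary
Lagrangian immersion. This condition and the integral $\int|A|^n$ are unchanged
by dilations.

\subsection{Local gradient graphs}

The following lemma is standard. What matters for us is that it bounds the third
derivatives of the potential.

\begin{lemma}\label{graph}
Suppose $|A|\le1$ on $\cB_1(p)$. Take unitary coordinates $x+\sqrt{-1}\,y$
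centered at $\iota(p)$ in which $d\iota(T_pM)=\{y=0\}$. Then there are a
diffeomorphism $\phi$ from $B^n_{1/4}$ onto an open subset of $M$, with
$\phi(0)=p$, and a smooth function $u$ such that
\[
\iota(\phi(\xi))=(\xi,Du(\xi)),\qquad -I\le D^2u\le I,\qquad |u_{jlk}|\le3 .
\]
Consequently $\phi$ does not decrease volume, and
\begin{gather}
|\xi-\eta|\le\dist(\phi(\xi),\phi(\eta))\le2|\xi-\eta|,\label{lip}\\
\cB_r(\phi(\xi))\subset\phi(B^n_r(\xi))
\quad\text{whenever }|\xi|+r<1/4.\label{ball}
\end{gather}
\end{lemma}

\begin{proof}
Regard $x$ and $y$ as maps on $M$. If $e$ is a parallel unit field along a unit
speed geodesic $\gamma$ from $p$, then $(d\iota(e))'=A(\gamma',e)$. Since $dy=0$
at $p$, every unit tangent vector $e$ on $\cB_{1/2}(p)$ satisfies
\begin{equation}\label{tilt}
|dy(e)|\le1/2,\qquad |dx(e)|\ge\sqrt3/2 .
\end{equation}
For $|\xi|<1/4$, the vector field $(dx)^{-1}\xi$ on $\cB_{1/2}(p)$ has length at
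most $1/(2\sqrt3)<1/2$. Its integral curve from $p$ thus exists up to time $1$;
let $\phi(\xi)$ be the endpoint. Then $\phi$ is smooth and
$x\circ\phi=\mathrm{id}$, so $\phi$ is a diffeomorphism onto an open set.

The Lagrangian condition gives $y\circ\phi=Du$ for some $u$. The bound on $D^2u$
follows from \eqref{tilt}, and then $|u_{jlk}|\le(\sqrt2)^3$ by \eqref{id}. As
$I\le g\le 2I$ and $x$ is $1$-Lipschitz on $M$, we get the volume statement and
\eqref{lip}. A curve from $\phi(\xi)$ that leaves $\phi(B^n_r(\xi))$ must meet
$\phi(\partial B^n_r(\xi))$, so \eqref{lip} implies \eqref{ball}.
\end{proof}

\subsection{Linear estimates and smoothness}\label{s32}

We use the interior Schauder estimates in the following form
\cite[Theorems 6.2 and 8.32, Problem 6.1]{GT}. Let $k\ge1$ and $r'<r$. Let
$(a^{jl})\ge\lambda I$, with $\lambda>0$, be a smooth symmetric matrix whose
$C^{k-1,1/2}(B^n_r)$ norm is at most $\Lambda$. There is
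$C=C(n,k,r,r',\lambda,\Lambda)$ such that, for smooth $v$:
\begin{itemize}
\item[(a)] if $\partial_j(a^{jl}v_l)=0$, then
$\|v\|_{C^{k,1/2}(B^n_{r'})}\le C\|v\|_{C^0(B^n_r)}$;
\item[(b)] if $a^{jl}v_{jl}=h$, then
$\|v\|_{C^{k+1,1/2}(B^n_{r'})}\le
C\big(\|v\|_{C^0(B^n_r)}+\|h\|_{C^{k-1,1/2}(B^n_r)}\big)$.
\end{itemize}

\begin{proposition}\label{smooth}
In Lemma \ref{graph}, $\|Du\|_{C^k(B^n_{1/8})}\le C(n,k)$ for every $k$.
\end{proposition}

\begin{proof}
By Proposition \ref{harm} and \eqref{id},
\[
\partial_j\big(\sqrt{\det g}\,g^{jl}\theta_l\big)=0,\qquad
g^{jl}\partial_j\partial_l(Du)=D\theta ,
\]
where $I\le g\le2I$ and $|\theta|\le n\pi/2$. We show by induction on $k\geq 1$
that $Du$ is bounded in $C^{k,1/2}(B^n_r)$ by a constant $C(n,k,r)$, for each
$r<1/4$. Lemma \ref{graph} and $Du(0)=0$ give the case $k=1$. If the claim holds
for $k$, then $g$ is bounded in $C^{k-1,1/2}$. By (a), the first equation bounds
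$\theta$ in $C^{k,1/2}$ on smaller balls. By (b), the second equation then
bounds $Du$ in $C^{k+1,1/2}$ on smaller balls.
\end{proof}

\subsection{Small total curvature and the diameter}

\begin{proposition}\label{eps}
There is $\varepsilon_0=\varepsilon_0(n)\in(0,4^{-n}\omega_n]$ such that, for
all $p\in M$ and $r>0$,
\[
\int_{\cB_r(p)}|A|^n<\varepsilon_0\quad\Longrightarrow\quad |A|(p)\le\frac1r .
\]
\end{proposition}

\begin{proof}
Suppose $r|A|(p)>1$. Put $s=r-\dist(p,\cdot)$, and let $q\in M$ maximize the
scale invariant function $s|A|$. Dilate so that $|A|(q)=1/2$; then $s(q)>2$. On
$\cB_1(q)$ we have $s>s(q)/2$. Hence this ball lies in $\cB_r(p)$, and $|A|\le1$
on it.

Let $\phi$ be the chart at $q$ given by Lemma \ref{graph}. The function
$|A|^2\circ\phi$ is a smooth expression in $D^2u$ and $D^3u$, so Proposition
\ref{smooth} bounds its gradient on $B^n_{1/8}$ in terms of $n$. Thus
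$|A|\ge1/4$ on $\phi(B^n_c)\subset\cB_1(q)$ for some $c=c(n)\in(0,1/8]$, and
\[
\int_{\cB_r(p)}|A|^n\ge4^{-n}\omega_nc^n=:\varepsilon_0. \qedhere
\]
\end{proof}

\begin{corollary}\label{diam}
The intrinsic diameter of $M$ is at most
$4\varepsilon_0^{-1}\int_M(1+|A|^n)$.
\end{corollary}

\begin{proof}
Every ball $\cB_2(p)$ satisfies $\int_{\cB_2(p)}(1+|A|^n)\ge\varepsilon_0$.
Indeed, if $\int_{\cB_2(p)}|A|^n<\varepsilon_0$, then $|A|\le1$ on $\cB_1(p)$ by
Proposition \ref{eps}. In that case $\cB_2(p)$ contains $\phi(B^n_{1/4})$, whose
volume is at least $4^{-n}\omega_n\ge\varepsilon_0$. A minimizing geodesic of
length $\ell$ contains the centers of more than $\ell/4$ disjoint balls of
radius $2$, and the bound follows.
\end{proof}

\section{Weak limits of Hamiltonian stationary Lagrangians}\label{s4}

The next proposition takes the place of a removable singularity theorem.

\begin{proposition}\label{weak}
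Let $V_i$ be the varifolds of closed Hamiltonian stationary Lagrangian
immersions with $\int_{M_i}|H_i|^2\le\Lambda^2$. Suppose $V_i\to V$ weakly as
Radon measures. Then $V$ is Hamiltonian stationary in $\C^n$ with
$\cH\in L^2(\mu_V)$, and $\mu_V(\{z\})=0$ for every $z\in\C^n$.
\end{proposition}

\begin{proof}
For each $X\in C^1_c$ we have $\delta V_i(X)\to\delta V(X)$ and
$\int|X|^2d\mu_{V_i}\to\int|X|^2d\mu_V$. Therefore $\delta V(JDf)=0$ for all
$f\in C_c^\infty(\C^n)$, and by \eqref{fv},
\begin{equation}\label{L2}
|\delta V(X)|\le\Lambda\|X\|_{L^2(\mu_V)} .
\end{equation}
The Riesz representation theorem now provides $\cH\in L^2(\mu_V)$.

For the last assertion we may take $z=0$. Fix $X\in C_c^1$ with $X(w)=w$ near
$0$, and set $X_r(w)=rX(w/r)$. As $r\to0$, \eqref{L2} gives
$\delta V(X_r)\to0$. On the other hand, $\dv_PX_r(w)$ is uniformly bounded,
equals $n$ at $w=0$, and tends to $0$ for $w\ne0$. By dominated convergence,
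$\delta V(X_r)\to n\,\mu_V(\{0\})$.
\end{proof}

\section{Sequential convergence}\label{s5}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1. The weak limits and the set $S$.}
Corollary \ref{diam} gives $L_i\subset B_{R_0}(0)$. Let $V_i$ be the varifold of
$\iota_i$, and define $\nu_i(E)=\int_{\iota_i^{-1}(E)}|A_i|^n$. Pass to a
subsequence along which $V_i\to V$ and $\nu_i\to\nu$ as Radon measures, and
$L_i\to K$ in the Hausdorff distance. The set $K$ is compact and connected,
being a Hausdorff limit of such sets. If $K$ is a point we are done, so assume
it is not. Put
\[
S=\{z\in\C^n:\nu(\{z\})\ge\varepsilon_0\}.
\]
This set has at most $C_2/\varepsilon_0$ points.

\medskip
\emph{Step 2. Smooth convergence away from $S$.}
For $z\notin S$, choose $\rho>0$ with
$\nu(\overline{B_{3\rho}(z)})<\varepsilon_0$, and set $B=B_{\rho/20}(z)$. Then
$B_{3\rho}(z)$ misses $S$, and $\nu_i(B_{3\rho}(z))<\varepsilon_0$ for large
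$i$. By Proposition \ref{eps},
\[
|A_i|\le1/\rho\quad\text{on }\iota_i^{-1}(B_{2\rho}(z)).
\]
So Lemma \ref{graph} and Proposition \ref{smooth}, dilated by $\rho$, apply at
every point of $\iota_i^{-1}(B)$.

Distinct components of $\iota_i^{-1}(B)$ are at distance at least $\rho$ in
$M_i$. To see this, let $\gamma$ be a unit speed geodesic of length less than
$\rho$ with both ends in $\iota_i^{-1}(B)$. Then $\iota_i\circ\gamma$ stays in
$B_\rho(z)$, so
\[
\big(\tfrac12|\iota_i\circ\gamma-z|^2\big)''
=1+\langle A_i(\gamma',\gamma'),\iota_i\circ\gamma-z\rangle\ge0 .
\]
By convexity, $\gamma$ stays in $\iota_i^{-1}(B)$.

Pick a point $p_i^j$ in each component, and let $\phi_i^j:B^n_{\rho/4}\to M_i$
be the chart at $p_i^j$. By \eqref{lip}, the images of these charts are
disjoint. Each has volume at least $\omega_n(\rho/4)^n$, so their number is
bounded independently of $i$. The $j$th component cannot meet
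$\phi_i^j(\partial B^n_{\rho/10})$, whose image is at distance at least
$\rho/10=\diam B$ from $\iota_i(p_i^j)$. It therefore lies in
$\phi_i^j(B^n_{\rho/10})$, and it is exactly the part of the $j$th chart that is
mapped into $B$.

Pass to a subsequence along which the number $m$ of components is constant and
the unitary coordinate systems at the points $\iota_i(p_i^j)$ converge. By
Proposition \ref{smooth} and the Arzel\`a--Ascoli theorem, we may also assume
that $\iota_i\circ\phi_i^j$ converges on $B^n_{\rho/8}$, in every $C^k$, to a
gradient graph $\psi^j$. By the inverse function theorem, for large $i$ the
$j$th sheet lies in a graph over the disc of radius $\rho/9$ in the limit
coordinate plane, and these graphs converge in every $C^k$. It follows that,
over $B$, the varifold $V$ is the sum of the graphs $\psi^j$ and the set $K$ is
their union.

Countably many of the balls $B$ cover $\C^n\setminus S$. A diagonal subsequence
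therefore converges to $V$ on $\C^n\setminus S$ in the sense of Definition
\ref{conv}.

\medskip
\emph{Step 3. The limit immersion.}
Let $Y$ be the disjoint union of the discs $B^n_{\rho/8}$ from Step 2, one for
each ball $B$ of the cover and each $j$. The charts and their limits give maps
$\phi_i:Y\to M_i$, defined on any given disc for large $i$, and
$\psi:Y\to\C^n\setminus S$. The functions $\dist(\phi_i(\xi),\phi_i(\eta))$ are
bounded by $R_0$ and, by \eqref{lip}, are uniformly Lipschitz on each product of
two discs. Along a further subsequence they converge, uniformly on each such
product, to a pseudometric $d_\infty$ on $Y$. Let $M$ be the metric space
obtained by identifying points at distance zero. Since
$|\psi(\xi)-\psi(\eta)|\le d_\infty(\xi,\eta)$, the map $\psi$ descends to a
continuous map $\iota:M\to\C^n\setminus S$. The uniform convergence also gives:
\begin{itemize}
\item[$(*)$] if $Q\subset Y$ is compact and $\phi_i(\eta)\in\phi_i(Q)$ for all
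large $i$, then $d_\infty(\eta,\xi)=0$ for some $\xi\in Q$.
\end{itemize}

By \eqref{lip} each disc embeds in $M$, and by \eqref{ball} and $(*)$ its image
is open. The coordinate on a disc is $\iota$ followed by an affine projection,
so the transition maps are smooth. Thus $M$ is a smooth manifold and $\iota$ is
a Lagrangian immersion.

By Step 2 and $(*)$, the set $\iota^{-1}(B)$ lies in the union of the $m$
compact discs $\overline{B^n_{\rho/10}}$ belonging to $B$. Hence $\iota$ is
proper. The $m$ discs belonging to $B$ are disjoint in $M$, because their images
in $M_i$ are at least $\rho/2$ apart. So the varifold of $\iota$ agrees with $V$
over $\C^n\setminus S$, and $L=\iota(M)=K\setminus S$. This proves (1).

\medskip
\emph{Step 4. The limit in all of $\C^n$.}
The integrals $\int_{M_i}|H_i|^2$ are bounded. For $n\ge2$ this follows from
$|H_i|^2\le n(1+|A_i|^n)$. For $n=1$, Proposition \ref{harm} shows that
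$|H_i|=|A_i|$ is constant, so the integral is at most $C_2^2/\Vol(M_i)$; here
$\Vol(M_i)\ge\diam L_i\to\diam K>0$.

By Proposition \ref{weak}, $V$ is Hamiltonian stationary in $\C^n$ with
$\cH\in L^2(\mu_V)$, and $\mu_V(S)=0$. Thus $V$ is the varifold of $\iota$ on
all of $\C^n$, which proves (2). Since the $L_i$ lie in a fixed ball, we also
get $\Vol(M_i)\to\mu_V(\C^n)=\Vol(M)$.

Finally, $K$ is connected and has more than one point, so it has no isolated
points. As $S$ is finite, $\overline L=\overline{K\setminus S}=K$. This proves
(3).
\end{proof}

\end{document}
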